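\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem*{question*}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{The displaced disks problem via Hofer's norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without Floer theory, of Seyfaddini's theorem that a Hamiltonian homeomorphism of a closed surface which is close to the identity displaces only disks of small area. The proof combines an elementary factorization into three maps, a double commutator, and the classical energy--capacity inequality for Hofer's norm.
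\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(\Sigma,\Omega)$ is a closed connected surface with an area form, and $|X|$ is the area of $X\subset\Sigma$. Let $d_{C^0}$ be the uniform distance between homeomorphisms (and their inverses) given by a Riemannian metric. We write $\G$ for the group of homeomorphisms which are uniform limits of elements of $\Ham(\Sigma)$, the group of Hamiltonian diffeomorphisms. These are the area preserving homeomorphisms which are isotopic to the identity and have zero mass flow \cite{Fa}.

A map $\theta$ \emph{displaces} $X$ if $\theta(X)\cap X=\emptyset$. For $a>0$, let $\G_a$ consist of the elements of $\G$ which displace some topological disk, open or closed, of area at least $a$. B\'eguin, Crovisier and Le Roux raised the following problem.

\begin{question*}
Can elements of $\G_a$ be arbitrarily close to the identity?
\end{question*}

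Seyfaddini \cite{Se2} showed that they cannot. The purpose of this note is to give a simpler proof of his theorem.

\begin{theo}[Seyfaddini]\label{main}
For every $a>0$ there is $\epsilon>0$ such that $d_{C^0}(\Id,\theta)\geq\epsilon$ whenever $\theta\in\G_a$.
\end{theo}

Every $\phi\neq\Id$ in $\G$ lies in some $\G_a$, and so do its conjugates by area preserving homeomorphisms. As in \cite{Se2}, this gives the consequence which motivated the problem.

\begin{corol}
No such conjugacy class is dense in $\G$.
\end{corol}

Here is how the argument relates to earlier work.

\medskip
\noindent\textbf{1.} In \cite{Se2}, and also in the work of Dore and Hanlon \cite{DH}, the theorem is deduced from the $C^0$--continuity of the spectral norm, proved in \cite{Se1}. That proof needs the spectral invariants of Floer homology, an estimate for them along $C^0$--small paths, and a fragmentation theorem in which the factors remain $C^0$--small. The later approaches in \cite{BHS,LSV} also go through Floer theory. We use none of these ingredients. Our one deep input is the inequality of Lalonde and McDuff \cite{LM} for Hofer's norm, a consequence of non-squeezing which does not involve the $C^0$ distance. It takes the place of the energy--capacity inequality quoted in \cite{Se2}. Everything which concerns the $C^0$ distance is proved below.

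\noindent\textbf{2.} The closest precedent is Hofer's $C^0$--energy estimate in $\R^{2n}$ \cite{Ho}, which combines a fragmentation with a commutator trick of Sikorav \cite{Si}. It is applied to displaced sets in $\R^{2n}$ in \cite{DH}. On a closed surface that estimate is false (see \cite{Se1}). We get around this by working in $\Sigma\times\R^2$ and prescribing our maps only over a fixed disk in $\R^2$. Bounding a double commutator by four times a displacement energy is an idea of Eliashberg and Polterovich \cite{EP}, and adding a factor to gain room is familiar from stable displacement energy \cite{Sch}.

\noindent\textbf{3.} Fragmentations of $C^0$--small area preserving maps are constructed in \cite{Fa,LR,EPP,Se1,Ser}. In particular, Serraille \cite{Ser} works along a triangulation, as we do. Our Lemma \ref{frag} belongs to this family. It has a short proof because we never need to estimate how far the factors move points, and so can dispense with $C^0$--controlled extension lemmas.

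\section{Proof of Theorem \ref{main}}

We rescale $\Omega$ so that $|\Sigma|=1$. Hofer's norm $\|\Phi\|$ of a compactly supported Hamiltonian diffeomorphism of $\Sigma\times\R^2$ is the infimum of $\max H-\min H$ over the compactly supported time-dependent Hamiltonians $H$ which generate it. It is subadditive, and invariant under inversion and conjugation. Hence the commutator $[\Phi,\Psi]=\Phi\Psi\Phi^{-1}\Psi^{-1}$ satisfies
\begin{equation}\label{comm}
\|[\Phi,\Psi]\|\leq 2\|\Psi\|.
\end{equation}
The energy--capacity inequality \cite[Theorem 1.1(ii)]{LM} holds in every symplectic manifold. It says that \emph{if $\Phi$ displaces a compact set whose interior contains a symplectically embedded ball of radius $r$, then $\|\Phi\|\geq\pi r^2/2$.}

Fix a closed round disk $B\subset\R^2$ of area $1$. For $\phi\in\Ham(\Sigma)$, put
\[
E(\phi)=\inf\{\,\|\Phi\| : \Phi=\phi\times\Id \text{ on } \Sigma\times B\,\}.
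\]
Each such $\Phi$ preserves $\Sigma\times B$, so $E(\phi\psi)\leq E(\phi)+E(\psi)$. If $\phi$ displaces a smooth closed disk $D$, then $\Phi$ displaces $D\times B$, whose interior contains a symplectic ball of radius $r$ whenever $\pi r^2<|D|$. Thus
\begin{equation}\label{ec}
|D|\leq 2E(\phi).
\end{equation}

Call an $\Omega$--preserving diffeomorphism \emph{$\delta$--scattered} if it is compactly supported in a finite union of disjoint open disks, each of area less than $\delta$. There is no restriction on the number of disks.

\begin{lemma}\label{energy}
If $\delta\leq 1/6$ and $h$ is $\delta$--scattered, then $h\in\Ham(\Sigma)$ and $E(h)\leq 12\delta$.
\end{lemma}

\begin{lemma}\label{frag}
For every $\delta>0$ there is $\epsilon>0$ such that every $\theta\in\Ham(\Sigma)$ with $d_{C^0}(\Id,\theta)<\epsilon$ is a product of three $\delta$--scattered maps.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
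We may assume $a\leq1$. Take $\delta=a/144$ and the corresponding $\epsilon$ from Lemma \ref{frag}. Suppose that $\theta\in\G_a$ and $d_{C^0}(\Id,\theta)<\epsilon$.

The disk displaced by $\theta$ may be taken open, since by the Schoenflies theorem a closed disk has arbitrarily small open disk neighborhoods. It then contains a smooth closed disk $D$ with $|D|>a/2$. Any $\phi\in\Ham(\Sigma)$ close enough to $\theta$ still displaces $D$ and satisfies $d_{C^0}(\Id,\phi)<\epsilon$. The two lemmas give $E(\phi)\leq36\delta$. By \eqref{ec}, $|D|\leq72\delta=a/2$, a contradiction.
\end{proof}

In proving the lemmas we use three standard consequences of Moser's argument \cite{Mo}. The first also relies on Smale's theorem \cite{Sm}.
\begin{enumerate}[(i)]
\item An $\Omega$--preserving diffeomorphism with compact support in an open disk is generated by a Hamiltonian with compact support in that disk.
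\item Two finite families of disjoint smooth closed disks in $\Sigma$, with the same respective areas, differ by an $\Omega$--preserving diffeomorphism of $\Sigma$.
\item Let $X,X'$ be piecewise smooth closed disks of equal area. An $\Omega$--preserving diffeomorphism between neighborhoods of $\partial X$ in $X$ and of $\partial X'$ in $X'$ agrees near $\partial X$ with an $\Omega$--preserving diffeomorphism $X\to X'$.
\end{enumerate}

\subsection{Proof of Lemma \ref{energy}}

The support of $h$ lies in the interiors of disjoint smooth closed disks $K_j$ with $|K_j|<\delta$. Sort these disks into three groups, each of total area less than $1/3+\delta\leq1/2$, and factor $h$ accordingly. It suffices to prove $E(h)\leq4\delta$ when $K=\bigcup K_j$ has area less than $1/2$. By (i), $h$ is generated by a Hamiltonian $H$ supported in $K$.

Choose $s_j$ with $|K_j|<s_j<\delta$ and $\sum 2s_j<1$. By (ii), there are disjoint Darboux charts $(0,2)\times(0,s_j)$ in $\Sigma$ in which $K_j\subset(0,1)\times(0,s_j)$. In each chart the second coordinate generates the horizontal translation by $1$. Cutting these coordinates off and adding them, we get a function $u:\Sigma\to[0,\delta]$ whose time-one map $g$ displaces $K$.

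We define three compactly supported Hamiltonian diffeomorphisms of $\Sigma\times\R^2$, whose points we write $(x,z)$. All cutoff functions take values in $[0,1]$.
\begin{itemize}
\item $\hat h$ is generated by $\chi(z)H(t,x)$, where $\chi=1$ near $B$. It equals $h\times\Id$ on $\Sigma\times B$, and is supported in $K\times B'$ for some closed disk $B'$.
\item $\hat g$ is generated by $\chi'(z)u(x)$, where $\chi'=1$ near $B'$. It equals $g\times\Id$ on $\Sigma\times B'$, and $\|\hat g\|\leq\delta$.
\item $S$ is generated by $\rho(x)\tau(z)$. Here $\rho=1$ near $K$ and $\rho=0$ near $g^{-1}(K)$, and the time-one map $T$ of $\tau$ satisfies $T(B')\cap B=\emptyset$. So $S=\Id\times T$ on $K\times\R^2$, and $S=\Id$ on $g^{-1}(K)\times\R^2$.
\end{itemize}
The map $\hat gS^{-1}\hat g^{-1}$ fixes $K\times B'$ pointwise. Hence $F=[S,\hat g]$ sends $K\times B'$ to $K\times T(B')$, which misses $\Sigma\times B$. It follows that $F\hat h^{-1}F^{-1}$ is the identity on $\Sigma\times B$, so that $[\hat h,F]=h\times\Id$ there. Applying \eqref{comm} twice gives
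\[
E(h)\leq\|[\hat h,F]\|\leq2\|F\|\leq4\|\hat g\|\leq4\delta,
\]
as required. \qed

\subsection{Proof of Lemma \ref{frag}}

Fix a smooth triangulation of $\Sigma$, with $1$--skeleton $\Gamma$. It gives three tilings of $\Sigma$ by closed disks:
\begin{itemize}
\item the cells $P_v$, where $P_v$ is the star of the vertex $v$ in the barycentric subdivision;
\item the diamonds $Q_e$, where $Q_e$ is the star of the midpoint of the edge $e$ in that subdivision;
\item the triangles themselves.
\end{itemize}
We take the triangulation so fine that every tile has area less than $\delta$. The edge $e$ is a diagonal of $Q_e$. A \emph{half-edge} $b$ runs from a vertex $v$ to the midpoint $m$ of an edge $e$ at $v$, and the half-edges from $v$ cut $P_v$ into sectors.

We will draw a graph intermediate between $\Gamma$ and $\theta(\Gamma)$, and obtain from it one factor for each tiling. Below, $\theta$ is assumed sufficiently close to the identity, and all limits are taken as $d_{C^0}(\Id,\theta)\to0$.

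\medskip
\noindent\emph{Step 1: the intermediate graph.}
For each half-edge $b$, fix a small closed coordinate disk $Z_b\subset\Int P_v\cap\Int Q_e$, independent of $\theta$, which $b$ crosses along a diameter from $p$ to $q$. Define an arc $b^*$ from $\theta(v)$ to $m$ as follows. Follow $\theta(b)$ until it first meets $Z_b$, cross $Z_b$ along a chord to $q$, and then follow $b$ to $m$. Round the two corners slightly.

The first meeting point tends to $p$. So $b^*$ is a smooth embedded arc which, suitably parametrized, tends uniformly to $b$. Moreover,
\begin{equation}\label{incl}
b^*\setminus\{m\}\subset\Int P_v,\qquad b^*\setminus\{\theta(v)\}\subset\Int\theta(Q_e).
\end{equation}
For the first inclusion, the initial piece of $b^*$ is close to the compact arc $[v,p]\subset\Int P_v$. For the second, that piece lies in $\theta(b)$, while the rest of $b^*$ lies in a fixed compact subset of $\Int Q_e$.

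By \eqref{incl}, the arcs $b^*$ meet only at common endpoints. Those starting at $\theta(v)$ cut $P_v$ into new sectors. If $b,b'$ are the halves of $e=b-b'$, then $e^*=b^*-b'^*$ is a diagonal of $\theta(Q_e)$.

\medskip
\noindent\emph{Step 2: correcting the areas.}
We claim that, after bending each $b^*$ inside $Z_b$, the following hold.
\begin{enumerate}[(a)]
\item Each new sector of $P_v$ has the same area as the corresponding old sector.
\item The diagonals $\theta^{-1}(e^*)$ and $e$ cut off the same areas on each side in $Q_e$.
\end{enumerate}
Before bending, the errors in (a) and (b) tend to $0$. Indeed, each compares a fixed polygon with a Jordan domain in the same tile whose boundary tends uniformly to that of the polygon. By winding numbers, the indicator functions converge off the boundary of the polygon.

For a null-homologous integral $1$--cycle $c$, let $A(c)\in\R/\Z$ be the integral of $\Omega$ over an integral $2$--chain bounded by $c$. A loop sweeps out zero signed area under a Hamiltonian isotopy, so
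\begin{equation}\label{flux}
A(\theta(c)-c)=0\quad\text{for every $1$--cycle } c.
\end{equation}
Fix a vertex $o$ and a shortest path $\lambda$ from $o$ to $\theta(o)$. For a half-edge $b$ starting at $v$, choose a path $c$ in $\Gamma$ from $o$ to $v$, and set
\[
t_b=A\big(\lambda+\theta(c)+b^*-b-c\big)\in\R/\Z.
\]
When $c$ is one of the finitely many simple paths, this cycle is null-homologous, being the difference of two uniformly close paths with the same endpoints. By \eqref{flux}, every other choice of $c$ gives the same value.

If $b,b'$ bound a sector, then
\[
t_b-t_{b'}=A\big((b^*-b'^*)-(b-b')\big),
\]
which is, up to sign, the error in (a). If $b,b'$ are the halves of $e=b-b'$, we use the paths $c$ and $c+e$ to get
\[
t_b-t_{b'}=A\big(e^*-\theta(e)\big),
\]
which is, up to sign, the error in (b). All errors have absolute value less than $1$. Therefore (a) and (b) hold as soon as all the $t_b$ are equal.

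Fix a half-edge $b_0$. Since $\Gamma$ is finite and connected and the errors tend to $0$, every difference $t_b-t_{b_0}$ tends to $0$ in $\R/\Z$. On the other hand, $b^*$ crosses $Z_b$ almost along a diameter. Bending it there changes $t_b$ by any prescribed amount in an interval $[-\eta,\eta]$, with $\eta>0$ independent of $\theta$. This preserves \eqref{incl} and changes no other $t_{b'}$. We can thus make every $t_b$ equal to $t_{b_0}$, which proves the claim.

\medskip
\noindent\emph{Step 3: the three factors.}
Choose an orientation preserving embedding $f$ of a neighborhood of $\Gamma$ which takes each $b$ to $b^*$, equals $\theta$ near the vertices, and equals $\Id$ near the midpoints. We may assume that $f$ preserves $\Omega$. Indeed, in Darboux coordinates with $b\subset\{y=0\}$, write $f^*\Omega=w\,dx\wedge dy$. It suffices to precompose $f$ with the inverse of $(x,y)\mapsto(x,\int_0^y w(x,s)\,ds)$, which is the identity on $b$ and near its ends.

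Both $\Gamma$ and $f(\Gamma)$ meet $\bigcup\partial P_v$ only at the midpoints. So, after shrinking its domain, $f$ extends by the identity near $\bigcup\partial P_v$. By (a) and (iii), it then extends across every sector. We obtain an $\Omega$--preserving diffeomorphism $h_1$ which equals $f$ near $\Gamma$ and is supported in the interiors of the cells $P_v$.

The map $\theta^{-1}h_1$ is the identity near the vertices, and takes each edge $e$ to the diagonal $\theta^{-1}(e^*)$ of $Q_e$. Its restriction to a small neighborhood of $\Gamma$ therefore extends by the identity near $\bigcup\partial Q_e$. By (b) and (iii), it then extends across both halves of every diamond. We obtain an $\Omega$--preserving diffeomorphism $h_2$ which equals $\theta^{-1}h_1$ near $\Gamma$ and is supported in the interiors of the diamonds.

Finally, $h_3=h_1^{-1}\theta h_2$ is the identity near $\Gamma$, so it is supported in the interiors of the triangles. Hence $\theta=h_1h_3h_2^{-1}$ is a product of three $\delta$--scattered maps. \qed

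\end{document}
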